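\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\T{\mathrm{T}}
\def\di{\mathrm{d}}
\def\tr{\mathrm{tr}}
\def\Ric{\mathrm{Ric}}
\def\dv{\operatorname{div}}
\def\spn{\operatorname{span}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\h{\mathfrak{h}}
\def\so{\mathfrak{so}}
\let\p\partial
\let\<\langle
\let\>\rangle

\begin{document}

\title{Conformal product structures on manifolds with non-generic holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Moroianu--Pilca description of conformal product structures on compact K\"ahler manifolds holds on complete K\"ahler manifolds of real dimension at least $6$. We also classify these structures on all compact Riemannian $n$-manifolds whose holonomy algebra is neither $\so(n)$ nor $\so(n-1)$. This proves the triple product conjecture of Moroianu and Pilca except for holonomy $\so(n-1)$, where we give counterexamples.
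\end{abstract}
\maketitle

\section{Introduction}

A Weyl connection on a Riemannian manifold $(M,g)$ is a torsion-free connection preserving the conformal class of $g$. It differs from the Levi-Civita connection $\nabla$ by a term determined by a $1$-form $\theta$, its Lee form. A Weyl connection which preserves an orthogonal splitting $\T M=T_1\oplus T_2$ defines a \emph{conformal product structure} \cite{bm}, whose \emph{rank} is the smaller of the dimensions of $T_1$ and $T_2$.

Such structures are plentiful, since every metric $e^{2f_1}g_1+e^{2f_2}g_2$ on a product carries one. They are much rarer if $g$ itself has non-generic holonomy. The basic examples are then the \emph{triple products}
$$(M_1\times M_2\times M_3,\ e^{2f}g_1+g_2+g_3),\qquad f\in C^\infty(M_1\times M_2),$$
with the splitting $\T M_1\oplus(\T M_2\oplus \T M_3)$.

The classification of conformal product structures on compact manifolds with non-generic holonomy is part of a program formulated by Moroianu and Pilca \cite{mpK}. The cases where $\theta$ is exact or closed were treated in \cite{m} and \cite{bfm}. For general $\theta\not\equiv0$, Moroianu and Pilca settled the compact K\"ahler case in dimension $n\ge4$: the rank is $1$, and one obtains triple products with $\dim M_1=\dim M_2=1$ \cite{mpK}. They obtained results under additional hypotheses for Einstein metrics \cite{mpE} and for reducible metrics \cite{mpR}. They also conjectured that a compact reducible manifold carrying a conformal product structure with $\theta\not\equiv 0$ is conformally flat or a triple product \cite[Conjecture 1.2]{mpR}. More recently, Jiang \cite{j} treated compact space forms and compact irreducible locally symmetric spaces of non-positive curvature, and Lee \cite{l} treated rank $2$ structures on compact Einstein $4$-manifolds.

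Our first result (Theorem \ref{thmK}) replaces compactness by completeness in the theorem of \cite{mpK}, in every real dimension $n\ge6$. This cannot be done for $n=4$.

We then remove the K\"ahler hypothesis. Let $\h$ be the holonomy algebra of $g$ and assume $\theta\not\equiv0$. Theorem \ref{thmA} states that if $M$ is complete, $n\ge5$, and $\h$ is not one of the algebras $\so(k)\oplus\so(n-k)$, $0\le k\le n$, then the universal cover is a triple product with the splitting above. Theorem \ref{thmB} states that if $M$ is compact and $n\ge3$, the same conclusion holds as soon as $\h\ne\so(n),\so(n-1)$. In particular, complete quaternion-K\"ahler, $\mathrm G_2$ and $\mathrm{Spin}(7)$ manifolds with irreducible holonomy carry no conformal product structure, and the conjecture of \cite{mpR} is true unless $\h=\so(n-1)$.

In both theorems, each excluded algebra is a true exception. For $\h=\so(n-1)$ the conjecture itself fails: Proposition \ref{counter} gives counterexamples on $S^1\times S^{n-1}$, for every $n\ge3$ and every rank.

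The proofs start from the curvature identity used in \cite{mpK}, but we do not take its trace and integrate. We use it pointwise. It says that for $X_1\in T_1$ and $X_2\in T_2$, the element $R_{X_1,X_2}$ of $\h$ has rank at most $4$ and a very particular shape. Outside the triple product situation and the exceptional algebras, this forces $R_{X_1,X_2}=0$. The Lee form then satisfies a Riccati inequality, so it vanishes by completeness. Apart from dimension $4$, where we quote \cite{mpK}, compactness is only needed for $\h=\so(k)\oplus\so(n-k)$ with $2\le k\le n-2$.

\section{Preliminaries}

\subsection{Conformal product structures}
Throughout, $(M,g)$ is a smooth connected Riemannian manifold of dimension $n\ge3$. We identify vectors with $1$-forms, and $\Lambda^2\T M$ with $\so(\T M)$ by $(X\wedge Y)Z=\<X,Z\>Y-\<Y,Z\>X$. The curvature is $R_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. It takes values in the holonomy algebra $\h$, and $\sec(X,Y)=-\<R_{X,Y},X\wedge Y\>$ for orthonormal $X,Y$.

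The Weyl connection with Lee form $\theta$ is $D_X=\nabla_X+\theta\wedge X+\theta(X)\,\mathrm{id}$.

\begin{defn}
A \emph{conformal product structure} is a Weyl connection $D$ with an orthogonal $D$-parallel splitting $\T M=T_1\oplus T_2$. We write $p=\dim T_1$, $q=\dim T_2$, and assume $p\ge q\ge1$. The number $q$ is the \emph{rank}.
\end{defn}

We fix such a structure. The symbols $X_i,Y_i$ denote vectors of $T_i$, and $\theta=\theta_1+\theta_2$. Let $S$ be the involution equal to $1$ on $T_1$ and to $-1$ on $T_2$. The metric connection $\nabla^0_X:=\nabla_X+\theta\wedge X$ preserves $T_1$ and $T_2$, so
\begin{equation}\label{dS}
\nabla_XS=-[\theta\wedge X,S].
\end{equation}
Both distributions are integrable. The leaves of $T_1$ and $T_2$ are totally umbilical, with mean curvature vectors $\theta_2$ and $\theta_1$ respectively.

\subsection{The mixed curvature}
For an endomorphism $A$ put $\omega_A(X,Y):=AX\wedge Y+X\wedge AY$. Define
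\begin{equation}\label{C}
CX:=\nabla_X\theta-\theta(X)\theta+\tfrac12|\theta|^2X,\qquad B:=C^t,
\end{equation}
and let $\omega$ be the restriction of $\omega_B$ to $T_1\times T_2$. We call $\omega$ the \emph{mixed curvature}. Part (i) of the next lemma is a reformulation of \cite[Equation (7)]{mpK}; for (iii) compare \cite{l}.

\begin{lemma}\label{mixed}
(i) $R_{X_1,X_2}=-\omega(X_1,X_2)$. In particular $\omega$ takes values in $\h$.

(ii) The diagonal blocks $B_{11}$ and $B_{22}$ of $B$ are symmetric.

(iii) $\Ric(X_1,X_2)=(p-1)\<BX_2,X_1\>+(q-1)\<BX_1,X_2\>$.

(iv) If $q\ge2$ and $\omega_A$ vanishes on $T_1\times T_2$, then $A$ is a multiple of $S$.
\end{lemma}

\begin{proof}
The curvature of $\nabla^0$ is
$$R_{X,Y}+\nabla_X\theta\wedge Y-\nabla_Y\theta\wedge X+[\theta\wedge X,\theta\wedge Y]=R_{X,Y}+\omega_C(X,Y).$$
It is orthogonal to $X_1\wedge X_2$, so the pair symmetry of $R$ gives (i). The same symmetry shows that
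$$\<\omega(X_1,X_2),Y_1\wedge X_2\>=\<BX_1,Y_1\>|X_2|^2+\<X_1,Y_1\>\<BX_2,X_2\>$$
is symmetric in $X_1,Y_1$. This gives (ii), the case of $B_{22}$ being analogous. Contracting (i) gives (iii). In (iv), wedging with $X_1$ shows that $AX_1\in\spn(X_1,X_2)$ for every $X_2\neq0$. Hence $A$ is scalar on $T_1$, and likewise on $T_2$. The two scalars are then opposite.
\end{proof}

\subsection{Triple products}
\begin{defn}
The structure is \emph{of triple product type} if the universal cover of $(M,g)$ is isometric to $(M_1\times M_2\times M_3,e^{2f}g_1+g_2+g_3)$, with $\dim M_i\ge1$ and $f\in C^\infty(M_1\times M_2)$, in such a way that $T_1,T_2$ lift, in some order, to $\T M_1$ and $\T M_2\oplus\T M_3$.
\end{defn}

Every such metric carries a conformal product structure with this splitting, and its Lee form is $-\di^{M_2}f$ \cite[Example 3.1]{mpR}.

We shall use the following theorem of Ponge and Reckziegel \cite[Theorem 1]{pr}. A complete simply connected manifold with two complementary orthogonal foliations, one totally umbilical and one totally geodesic, is a twisted product $(M_1\times M_2,e^{2f}g_1+g_2)$ of which they are the two canonical foliations. The next lemma is a global form of \cite[Proposition 3.3]{mpR}.

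\begin{lemma}\label{triple}
Let $M$ be complete and simply connected, and $\theta\not\equiv0$. If $T_i$ lies in a $\nabla$-parallel distribution $E\ne\T M$, then the structure is of triple product type, with $\T M_1=T_i$ and $\T M_3=E^\perp$.
\end{lemma}

\begin{proof}
Let $T_j=T_i^\perp\supset E^\perp$. For a unit section $X$ of $E^\perp$, the $T_i$-component of $\nabla_XX\in E^\perp$ is $\theta_i$. Hence $\theta_i=0$ and $T_j$ is totally geodesic. By \eqref{dS}, $S$ is then parallel along $E^\perp$. So in the de Rham splitting $M=M'\times M_3$ with $\T M'=E$, the distributions $T_i$ and $E\cap T_j$ come from $M'$. The second one is non-zero, since otherwise $S$ would be parallel and $\theta\equiv0$. Now apply the theorem of Ponge and Reckziegel to $M'$.
\end{proof}

One may take for $E$ the smallest parallel distribution containing $T_i$. The three distributions $\T M_k$ then descend to every quotient to which $T_1$ and $T_2$ descend.

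\section{Conformal product structures with vanishing mixed curvature}

In Sections 3--6 we assume that $M$ is complete and, after passing to the universal cover, simply connected.

\begin{lemma}\label{dlambda}
Suppose that $C=\lambda S+\mu P$ on an open set, where $P$ is symmetric and $\nabla$-parallel and $\mu$ is constant. Then $\di\lambda=2\lambda\theta$ on this set.
\end{lemma}

\begin{proof}
Since $C=B$ is symmetric, differentiating \eqref{C} gives
$$R_{X,Y}\theta=(\nabla_XC)Y-(\nabla_YC)X-\omega_B(X,Y)\theta.$$
Lemma \ref{mixed}(i) and \eqref{dS} then yield
$$0=(\nabla_{X_1}C)X_2-(\nabla_{X_2}C)X_1=(2\lambda\theta-\di\lambda)(X_2)\,X_1+(2\lambda\theta-\di\lambda)(X_1)\,X_2.\qedhere$$
\end{proof}

When $q=1$, let $\xi$ be a unit section of $T_2$ and put $h:=-\theta(\xi)$. As in \cite{j}, the equation $\nabla^0\xi=0$ gives
\begin{equation}\label{xi}
\nabla_X\xi=hX+\<X,\xi\>\theta,\qquad R_{X_1,Y_1}\xi=X_1(h)Y_1-Y_1(h)X_1.
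\end{equation}
By the pair symmetry of $R$, at each point we thus have
\begin{equation}\label{codazzi}
\di h|_{T_1}=0\quad\Longleftrightarrow\quad\omega(X_1,\xi)\perp\Lambda^2T_1\ \text{ for all }X_1.
\end{equation}
The leaves of $T_1$ are complete. We call a unit speed geodesic $\gamma\colon\R\to L$ of a leaf $L$ \emph{flat} if $\sec(\dot\gamma,\xi)\equiv0$.

\begin{lemma}\label{rankone}
Let $q=1$. Assume that $h$ is constant on each leaf of $T_1$, and that every point where $h\ne0$ lies on a flat geodesic. Then $h\equiv0$, and $\theta(\dot\gamma)\equiv0$ for every flat geodesic $\gamma$.
\end{lemma}

\begin{proof}
We have $\di h=y\xi$ with $y=\xi(h)$. By \eqref{xi}, the equation $\di(y\xi)=0$ gives $X_1(y)=y\theta(X_1)$. From \eqref{C} and \eqref{xi} we also get $\<C\xi,\xi\>=-y-\frac12|\theta|^2$. So for a unit vector $X\in T_1$,
$$\sec(X,\xi)=\<CX,X\>+\<C\xi,\xi\>=\<\nabla_X\theta,X\>-\theta(X)^2-y.$$
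Let $\gamma$ be flat and $f:=\theta(\dot\gamma)$. Since $\nabla_{\dot\gamma}\dot\gamma=-h\xi$, we obtain $f'=f^2+h^2+y$ and $y'=yf$. For the positive function $\rho(t):=\exp(-\int_0^tf)$, the product $y\rho$ is therefore constant, and
\begin{equation}\label{rho}
\rho''+h^2\rho=-y(\gamma(0)),\qquad\rho(0)=1.
\end{equation}
If $h\ne0$ on $\gamma$, then $\rho$ is a sinusoid with mean value $-y(\gamma(0))/h^2$. Being positive, it is less than twice its mean. Hence $\xi(h)<-h^2/2$ wherever $h\ne0$. If $h$ were non-zero at some point, then $|h|$ would blow up in finite time along the integral curve of $\xi$ or $-\xi$ through that point. This contradicts completeness. So $h\equiv0$. By \eqref{rho}, the positive function $\rho$ is now affine, hence constant, and $f\equiv0$.
\end{proof}

\begin{prop}\label{zero}
If the mixed curvature vanishes identically, then $\theta\equiv0$.
\end{prop}

\begin{proof}
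If $q=1$, then \eqref{codazzi} applies and all geodesics of the leaves are flat, so Lemma \ref{rankone} gives the result.

If $q\ge2$, then $C=\lambda S$ and $\di\lambda=2\lambda\theta$ by Lemmas \ref{mixed}(iv) and \ref{dlambda}. So $\lambda$ vanishes everywhere or nowhere. The rest of the argument does not use $p\ge q$, so we may exchange $T_1$ and $T_2$ and assume $\lambda\ge0$. The $T_1$-component of \eqref{C} reads
$$\nabla^0_{X_1}\theta_1=(\tfrac12|\theta|^2+\lambda)X_1.$$
Along the integral curves of the unit field $\theta_1/|\theta_1|$ we thus have $|\theta_1|'\ge\frac12|\theta_1|^2$. These curves exist for all positive times, because $M$ is complete and $|\theta_1|$ increases along them. This is impossible unless $\theta_1\equiv0$. Then $\frac12|\theta|^2+\lambda=0$, so $\theta\equiv0$.
\end{proof}

\section{Conformal product structures on complete K\"ahler manifolds}

\begin{thm}\label{thmK}
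Let $(M,g,J)$ be a complete K\"ahler manifold of real dimension $n\ge6$, carrying a conformal product structure with $\theta\not\equiv0$. Then the rank is $1$ and $\theta$ vanishes on $T_2$. The universal cover is isometric to
$$(\R^2\times K,\ e^{-2\varphi}\di s^2+\di t^2+g_K),$$
with $(K,g_K)$ K\"ahler and $\varphi\in C^\infty(\R^2)$, in such a way that $T_2=\R\,\p_s$ and $\theta=(\p_t\varphi)\,\di t$.
\end{thm}

\begin{proof}
We view the tangent spaces as complex vector spaces. The natural map $\Lambda^2_\R\to\Lambda^2_\C$ vanishes on the $2$-forms commuting with $J$, so
\begin{equation}\label{cplx}
BX_1\wedge_\C X_2+X_1\wedge_\C BX_2=0.
\end{equation}
If $X_1,X_2$ are $\C$-independent, it follows that $BX_1,BX_2\in\C X_1+\C X_2$.

Let $\{i,j\}=\{1,2\}$, and suppose that at some point $T_i$ is not contained in a complex line. Since $n\ge6$, for $X_j$ in a dense subset of $T_j$ there are $X_i,Y_i$ such that $X_j,X_i,Y_i$ are $\C$-independent. Then $BX_j$ lies in $(\C X_j+\C X_i)\cap(\C X_j+\C Y_i)=\C X_j$. By continuity, $BX_j\in\C X_j$ for all $X_j$. As $p\ge3$, this always applies to $j=2$.

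1) Assume $q\ge2$, and consider a point where $T_2$ is not a complex line. Then $BX_1=z(X_1)X_1$ and $BX_2=w(X_2)X_2$ with complex coefficients. By \eqref{cplx}, $z(X_1)=-w(X_2)$ for every $\C$-independent pair. So $z$ and $w$ are constant, and $B=\lambda S+\beta JS$ with $\lambda,\beta\in\R$. If $\beta\ne0$, Lemma \ref{mixed}(ii) shows that $T_1$ and $T_2$ are Lagrangian, so $T_2=JT_1$. Then
$$R_{X_1,JY_1}=-\beta(X_1\wedge Y_1+JX_1\wedge JY_1).$$
The left side is symmetric in $X_1,Y_1$ by the K\"ahler identities, whereas the right side is skew-symmetric and not identically zero. Thus $\beta=0$, and $\omega=0$ at this point.

On an open set where $T_2$ is a complex line, the leaves of both distributions are complex, hence minimal. There $\theta=0$, and again $\omega=0$. By continuity $\omega\equiv0$, which contradicts Proposition \ref{zero}.

2) Hence $q=1$, and $B\xi=\alpha\xi+\beta J\xi$. Let $H:=(\C\xi)^\perp\subset T_1$. For $X\in H$, \eqref{cplx} gives $BX+\alpha X+\beta JX\in\C\xi$, so $\beta=0$ by Lemma \ref{mixed}(ii). Thus $\omega(X_1,\xi)=(B+\alpha)X_1\wedge\xi$ for all $X_1$. This form commutes with $J$, so it is a multiple of $J\xi\wedge\xi$. By \eqref{codazzi}, $h$ is constant on the leaves. Moreover $\sec(X,\xi)=0$ for all unit $X\in H$.

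Along a geodesic $\gamma$ of a leaf, \eqref{xi} gives
$$\<\dot\gamma,J\xi\>'=-h\<\xi,J\xi\>+h\<\dot\gamma,J\dot\gamma\>=0.$$
So every geodesic of a leaf which starts tangent to $H$ is flat. By Lemma \ref{rankone}, $\theta$ is a multiple of $J\xi$. Then \eqref{xi} shows that $\C\xi$ is $\nabla$-parallel, and Lemma \ref{triple} with $E=\C\xi$ finishes the proof.
\end{proof}

\section{Conformal product structures on irreducible manifolds}

\begin{thm}\label{thmI}
A complete Riemannian manifold of dimension $n\ge5$ whose holonomy algebra is irreducible and different from $\so(n)$ carries no conformal product structure.
\end{thm}

We first study elements of small rank in $\h$. Part (i) of the following lemma is classical, and its proof is included because (ii) uses the same method. A subalgebra of $\so(V)$ is called \emph{unitary} if it commutes with an orthogonal complex structure.

\begin{lemma}\label{alg}
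Let $\h\subsetneq\so(V)$ be irreducible and not unitary.

(i) $\h$ contains no non-zero decomposable element.

(ii) If $\dim V\ge7$, every element of rank $4$ of $\h$ is self-dual for one of the two orientations of its image.
\end{lemma}

\begin{proof}
We complexify and extend the metric bilinearly. Given $Z\in\h$, let $V_0\subset V^\C$ be its kernel and let $\h_t\subset\h^\C$ be the $it$-eigenspace of $\mathrm{ad}\,Z$. We use the rule $[A,x\wedge y]=Ax\wedge y+x\wedge Ay$. Recall that a non-zero invariant subspace of $V^\C$ which is stable under conjugation equals $V^\C$.

(i) Suppose that $Z\ne0$ is decomposable. After rescaling, $Zu=iu$ for some $u$ with $\<u,\bar u\>=1$. Then $\h^\C=\h_0\oplus(u\wedge L)\oplus(\bar u\wedge\bar L)$ for a subspace $L\subset V_0$, and $\h_0$ preserves $\C u$ and $L$. The space $\C u+\C\bar u+L+\bar L$ is invariant, so $L+\bar L=V_0$. If $L$ is isotropic, then $\C\bar u\oplus L$ is an invariant maximal isotropic subspace, and $\h$ is unitary. Otherwise choose $w,w''\in L$ with $\<w,w''\>\ne0$. For $w'\in L$, the bracket $[u\wedge w,\bar u\wedge\bar w']$ shows that $w\wedge\bar w'\in\h_0$. Applying this element to $w''$ gives $\bar w'\in L$. So $L=V_0$ and $\h=\so(V)$. Both conclusions are excluded.

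(ii) Suppose that $Z$ has rank $4$, with $Zu=i\alpha u$, $Zv=i\beta v$, $\alpha>\beta>0$ and $\<u,\bar u\>=\<v,\bar v\>=1$. In $\Lambda^2V^\C$, the spaces $\C\,u\wedge v$, $\C\,u\wedge\bar v$, $u\wedge V_0$, $v\wedge V_0$ have weights $\alpha+\beta$, $\alpha-\beta$, $\alpha$, $\beta$. They exhaust the positive weights, and the only possible coincidence is $\alpha-\beta=\beta$.

Neither $u\wedge v$ nor $u\wedge\bar v$ belongs to $\h^\C$. Indeed, bracketing with the conjugate would give $u\wedge\bar u\pm v\wedge\bar v\in\h^\C$, and a combination with $Z$ would contradict (i). Put
$$L:=\{w\in V_0:u\wedge w\in\h^\C\},\qquad L':=\{w\in V_0:v\wedge w\in\h^\C\}.$$
Since $[u\wedge w,v\wedge w']=\<w,w'\>u\wedge v$, and similarly with $\bar v\wedge\bar w'$, we get $L\perp L'+\bar L'$.

If $\h_\beta=v\wedge L'$, then $\C u+\C\bar u+L+\bar L$ is a proper invariant subspace, which is impossible. So $\alpha=2\beta$, and $\h_\beta$ contains an element $G=u\wedge\bar v+v\wedge z$ with $z\in V_0$. For $w\in L'$ we have $[G,v\wedge w]=-u\wedge w$. Hence $L'\subset L$, so $L'=0$ and $\h_\beta=\C G$. For $w\in L$ we have
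$$[\bar G,u\wedge w]=v\wedge w-\<\bar z,w\>u\wedge\bar v\in\C G,$$
so $L\subset\C z$. Finally $\h_0$ preserves $\C G$, hence $\C z$. Therefore $u,v,z$ and their conjugates span an invariant subspace, and $\dim V\le6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmI}]
Suppose that a conformal product structure exists. By irreducibility $\theta\not\equiv0$, and by Theorem \ref{thmK}, $\h$ is not unitary. By the Berger--Simons theorem, $g$ is Einstein. If $n\le6$, this theorem and Cartan's list of symmetric spaces leave only $\mathrm{SU}(3)/\mathrm{SO}(3)$ and its dual \cite[Chapter 10]{b}.

Let $b\colon T_1\to T_2$ and $c\colon T_2\to T_1$ be the off-diagonal blocks of $B$. Lemma \ref{mixed}(iii) gives $c=-\kappa b^t$, with $\kappa=\frac{q-1}{p-1}$. We distinguish three cases.

1) $q=1$. Then $c=0$, so $\xi$ is an eigenvector of $B$. The values of $\omega$ are decomposable, and they vanish by Lemma \ref{alg}(i). This contradicts Proposition \ref{zero}.

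2) $q\ge2$ and $n\ge7$. If $\omega(X_1,X_2)\ne0$, then by Lemma \ref{alg} it is self-dual on its image, which is $\spn(X_1,X_2,BX_1,BX_2)$. Its wedge product with $X_1\wedge X_2$ vanishes, hence so does its scalar product with $X_1\wedge X_2$. Thus $\<BX_1,X_1\>+\<BX_2,X_2\>=0$ for all unit vectors. By Lemma \ref{mixed}(ii), $B_{11}$ and $B_{22}$ are opposite scalars.

Choose orthonormal bases $(e_i)$ of $T_1$ and $(f_j)$ of $T_2$ with $be_i=\sigma_if_i$ and $\sigma_i\ge0$, where $\sigma_i=0$ and $f_i:=0$ for $i>q$. For $i\ne j$, $j\le q$, we have
$$\omega(e_i,f_j)=\sigma_if_i\wedge f_j-\kappa\sigma_je_i\wedge e_j,$$
so $\sigma_i=\kappa\sigma_j$ by Lemma \ref{alg}. If $b\ne0$, this forces $p=q$, and all the $\sigma_i$ are equal. Then $\h$ contains the elements $Z_{ij}=f_i\wedge f_j-e_i\wedge e_j$. It therefore contains $[Z_{12},Z_{13}]+Z_{23}=2f_2\wedge f_3$, contrary to Lemma \ref{alg}(i). So $b=c=0$ and $\omega\equiv0$, again contradicting Proposition \ref{zero}.

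3) $(p,q)=(3,2)$. The tangent space is the space of traceless symmetric $3\times3$ matrices, and $\dim\h=3$. For orthonormal $X,Y$, each of the conditions $R_{X,Y}=0$, $\sec(X,Y)=0$ and $X\wedge Y\perp\h$ means that $X$ and $Y$ commute. The centralizer of a non-zero matrix has dimension at most $3$, and no $3$-dimensional subspace is commutative.

Let $X_2\ne0$. If $X_2$ were an eigenvector of $B$, the values of $\omega(\cdot,X_2)$ would be decomposable, hence zero, and $X_2$ would commute with $T_1\oplus\R X_2$. So $\Pi:=\spn(X_2,BX_2)$ is a plane. The values of $\omega(\cdot,X_2)\colon T_1\to\h$ are orthogonal to $\Lambda^2\Pi^\perp$, so this map is not onto. Thus $\omega(X_1,X_2)=0$ for some $X_1\ne0$. This means that $B$ preserves $\spn(X_1,X_2)$ and is traceless on it.

As $X_2$ is arbitrary, $B_{22}$ is scalar. Adding a multiple of $S$ to $B$ does not change $\omega$, so we may assume $B_{22}=0$. Then $cX_2$ is a non-zero multiple of $X_1$, and $B_{11}X_1=0$. So $c$ is injective and $B_{11}c=0$. For independent $X_2,Y_2$, the plane spanned by $cY_2$ and $X_2$ therefore has zero sectional curvature. But
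$$\omega(cY_2,X_2)=bcY_2\wedge X_2+cY_2\wedge cX_2\ne0,$$
a contradiction.
\end{proof}

\section{Conformal product structures on reducible manifolds}

Let $\T M=E'\oplus E''$ be a $\nabla$-parallel orthogonal splitting, with dimensions $n',n''\ge1$ and projections $\pi',\pi''$. We write $X=X'+X''$ and $P=\pi'-\pi''$. With $\pi_i$ the projection onto $T_i$, put
$$\psi:=\prod_{i=1}^2\tr(\pi_i\pi')\,\tr(\pi_i\pi''),\qquad U:=\{\psi\ne0\}.$$
The complement of $U$ is the union of the four closed sets $\{T_i\subset E'\}$ and $\{T_i\subset E''\}$. Any two of them are disjoint or equal. For instance, if $\{T_1\subset E'\}$ meets $\{T_2\subset E''\}$, then $p=n'$ and the two sets coincide. Consequently:
\begin{equation}\label{four}
\text{on each component of $M\setminus U$, one of the four inclusions holds throughout.}
\end{equation}

In this section we assume that one of the following holds:
\begin{itemize}
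\item[(a)] $n',n''\ge2$;
\item[(b)] $n'=1$, $n\ge5$, and $\h\subsetneq\so(E'')$ acts irreducibly on $E''$.
\end{itemize}

\begin{lemma}\label{mu}
There is a locally constant function $\mu$ on $U$ such that $\omega=\mu\,\omega_P$ on $T_1\times T_2$. If $\mu\not\equiv0$, then (a) holds and $\h=\so(E')\oplus\so(E'')$.
\end{lemma}

\begin{proof}
\emph{Case (a).} At a point of $U$, the spaces $\pi'T_1$ and $\pi'T_2$ are non-zero and span $E'$, and likewise for $E''$. So the pairs with $X_1'\wedge X_2'\ne0$ and $X_1''\wedge X_2''\ne0$ form a dense open subset of $T_1\times T_2$. The $E'\otimes E''$-component of $\omega(X_1,X_2)$ vanishes:
$$(BX_1)'\otimes X_2''-X_2'\otimes(BX_1)''+X_1'\otimes(BX_2)''-(BX_2)'\otimes X_1''=0.$$
For such a pair it follows that $(BX_i)'\in\spn(X_1',X_2')$ and $(BX_i)''\in\spn(X_1'',X_2'')$. Hence $\omega(X_1,X_2)$ is a combination of $X_1'\wedge X_2'$ and $X_1''\wedge X_2''$. Since $\omega(X_1,X_2)\wedge X_1\wedge X_2=0$, the coefficients are opposite:
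$$\omega(X_1,X_2)=2\mu\,(X_1'\wedge X_2'-X_1''\wedge X_2'')=\mu\,\omega_P(X_1,X_2),$$
where $\mu$ may a priori depend on the pair. Equivalently,
\begin{equation}\label{eigen}
R_{X_1',X_2'}=-2\mu\,X_1'\wedge X_2',\qquad R_{X_1'',X_2''}=2\mu\,X_1''\wedge X_2''.
\end{equation}
So $-2\mu$ is an eigenvalue of the curvature operator and takes finitely many values. Each value defines an algebraic subset of $T_1\times T_2$, and these subsets cover an open set. Hence one value works for all pairs.

This defines a smooth function $\mu$ on $U$. Write $M=M'\times M''$. By \eqref{eigen}, $\mu$ takes finitely many values on each slice $\{x'\}\times M''$ and on each slice $M'\times\{x''\}$. So it is locally constant.

If $\mu\ne0$ at some point, then $\h\supset\pi'T_1\wedge\pi'T_2$. For a vector $x\ne0$ and a subspace $L$, the space $x\wedge L$ generates the Lie algebra $\Lambda^2(\R x+L)$. Hence $\h\supset\so(E')$, and likewise $\h\supset\so(E'')$.

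\emph{Case (b).} Let $\zeta=\zeta_1+\zeta_2$ be a unit section of $E'$. On $U$ both $\zeta_i$ are non-zero, and $F:=T_1\cap\zeta^\perp$ has dimension $p-1\ge2$. The equation $\omega(X_1,X_2)\zeta=0$ reads
\begin{equation}\label{zeta}
\<BX_1,\zeta\>X_2-\<X_2,\zeta\>BX_1+\<X_1,\zeta\>BX_2-\<BX_2,\zeta\>X_1=0.
\end{equation}
Taking $X_2=\zeta_2$, we find that $BX_1=\alpha X_1+\beta(X_1)\zeta_2$ for $X_1\in F$, with $\alpha$ independent of $X_1$. If $q\ge2$, taking $X_2\perp\zeta$ gives $\beta=0$. So for every $q$,
$$\omega(X_1,X_2)=X_1\wedge(B+\alpha)X_2\qquad\text{for }X_1\in F.$$
By Lemma \ref{mixed}(ii) we have $B\zeta_1\perp F$. So \eqref{zeta} with $X_1=\zeta_1$ shows that $w:=(B+\alpha)X_2$ is orthogonal to $F$. If $w\ne0$, then $\h$ is a unitary subalgebra of $\so(E'')$ by Lemma \ref{alg}(i), and $F\wedge w\subset\h$ forces $F\subset\R Jw$. This contradicts $\dim F\ge2$.

Thus $B=-\alpha$ on $T_2$, and $\omega$ vanishes on $F\times T_2$. Finally, $\omega(\zeta_1,X_2)=z\wedge X_2$ with $z=(B-\alpha)\zeta_1$, and this form kills $\zeta$. Taking $X_2=\zeta_2$ gives $z\in\R\zeta_2$. If $q\ge2$, taking $X_2\perp\zeta$ then gives $z=0$. So $\omega=0$ on $U$, and we set $\mu=0$.
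\end{proof}

The next lemma extends this information beyond $U$, although the metric is not assumed to be analytic.

\begin{lemma}\label{cont}
If $q\ge2$ and $U\ne\emptyset$, then $\mu$ is constant, and there is a function $\lambda$ on $M$ such that $C=\lambda S+\mu P$ and $\di\lambda=2\lambda\theta$ on all of $M$.
\end{lemma}

\begin{proof}
Let $\mu_0$ be a value of $\mu$ and $U_0:=\{\mu=\mu_0\}$. Define on $M$
$$\lambda:=\tfrac1n\tr\big(S(C-\mu_0P)\big),\qquad\Delta:=C-\lambda S-\mu_0P,\qquad Q:=P-\tfrac1n\tr(SP)S.$$
On $U$ we have $Q\ne0$, and $\Delta=(\mu-\mu_0)Q$ by Lemmas \ref{mu} and \ref{mixed}(iv). By Lemma \ref{dlambda}, the equations $\Delta=0$ and $\di\lambda=2\lambda\theta$ hold on $\overline{U_0}$. It suffices to prove that $\overline{U_0}=M$, since $Q\ne0$ then gives $\mu=\mu_0$ on $U$.

Otherwise some geodesic $\gamma$ with $\gamma(0)\in U_0$ leaves $\overline{U_0}$. Let $[0,\tau]$ be the maximal interval which it maps into $\overline{U_0}$. In a parallel frame along $\gamma|_{[0,\tau]}$, the two equations above, together with \eqref{dS} and \eqref{C}, form a polynomial differential system with constant coefficients for $(S,\theta,\lambda)$. So $\psi\circ\gamma$ and $Q\circ\gamma$ are real analytic on $[0,\tau]$, including the endpoints. They do not vanish at $0$, so their Taylor series at $\tau$ are non-zero.

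It follows that $\gamma((\tau,\tau+\varepsilon))\subset U$ for some $\varepsilon>0$. On this arc $\mu$ has a constant value $\mu_1$, and $\Delta=(\mu_1-\mu_0)Q$. But $\Delta\circ\gamma$ vanishes to infinite order at $\tau$. Hence $\mu_1=\mu_0$, contradicting the maximality of $\tau$.
\end{proof}

\begin{prop}\label{red}
If $\theta\not\equiv0$ and $\mu\equiv0$ on $U$, then the structure is of triple product type.
\end{prop}

\begin{proof}
By \eqref{four} and Lemma \ref{triple}, it is enough to show that $U$ is empty. Suppose it is not. If $q\ge2$, Lemma \ref{cont} gives $\omega\equiv0$, contradicting Proposition \ref{zero}.

Let $q=1$. On a component of the open set $M\setminus\overline U$, \eqref{four} shows that $\xi$ is a section of $E'$ or of $E''$, say of $E'$. For $X\in E''$ we then get $hX=\nabla_X\xi\in E'$, so $h=0$ there. On $\overline U$ we have $\omega=0$. By \eqref{codazzi}, $h$ is therefore constant on all leaves. The leaves with $h\ne0$ lie in $\overline U$, so their geodesics are flat, and Lemma \ref{rankone} gives $h\equiv0$.

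Now $\xi$ is parallel along the leaves, so $U$ is a union of leaves. Lemma \ref{rankone} gives $\theta=0$ on $U$. Thus $\psi$ is locally constant on $U=\{\psi\ne0\}$, which is consequently closed. So $U=M$ and $\theta\equiv0$, a contradiction.
\end{proof}

\section{Conformal product structures and non-generic holonomy}

We no longer assume that $M$ is simply connected. Below, $\so(k)\oplus\so(n-k)$ denotes the standard block subalgebra of $\so(n)$, up to conjugacy.

\begin{thm}\label{thmA}
Let $(M,g)$ be a complete Riemannian manifold of dimension $n\ge5$ whose holonomy algebra is not $\so(k)\oplus\so(n-k)$ for any $0\le k\le n$. Then every conformal product structure with $\theta\not\equiv0$ is of triple product type.
\end{thm}

\begin{proof}
We work on the universal cover. By Theorem \ref{thmI}, $\h$ is reducible. Decompose $\T M$ into irreducible parallel distributions. Either these can be grouped so that (a) holds, or there are exactly two of them, of dimensions $1$ and $n-1$. In the latter case (b) holds, because $\h\ne\so(n-1)$. Lemma \ref{mu} gives $\mu\equiv0$, and Proposition \ref{red} applies.
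\end{proof}

\begin{thm}\label{thmB}
Let $(M,g)$ be a compact Riemannian manifold of dimension $n\ge3$ whose holonomy algebra is neither $\so(n)$ nor $\so(n-1)$. Then every conformal product structure with $\theta\not\equiv0$ is of triple product type.
\end{thm}

\begin{proof}
We may pass to finite covers. By Proposition \ref{zero}, $g$ is not flat, which excludes $n=3$.

If $n=4$, then $\h$ is $\so(2)$, $\so(2)\oplus\so(2)$, $\mathfrak u(2)$ or $\mathfrak{su}(2)$. In the first three cases the universal cover has a finite non-zero number of parallel orthogonal complex structures. In the last case it is K\"ahler, and it is compact by the Cheeger--Gromoll theorem. So a finite cover of $M$ is K\"ahler. By \cite[Theorem 4.1 and proof of Theorem 4.4]{mpK}, the rank is $1$ and $T_2\oplus JT_2$ is $\nabla$-parallel. Lemma \ref{triple} then applies.

Let $n\ge5$. By Theorem \ref{thmA} we may assume that $\h=\so(E')\oplus\so(E'')$ with $n',n''\ge2$. After passing to a finite cover, $P$ is defined on $M$, and so is $\xi$ if $q=1$. The objects $U,\mu,\lambda$ of Section 6 then descend to $M$. By Proposition \ref{red}, it remains to prove that $\mu\equiv0$ on $U$. We may assume $U\ne\emptyset$.

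1) Let $q\ge2$. By Lemma \ref{cont}, $\mu$ is constant, $\di\lambda=2\lambda\theta$, and
$$\nabla_X\theta=\theta(X)\theta-\tfrac12|\theta|^2X+\lambda SX+\mu PX.$$
If $\lambda\equiv0$, then
$$\dv(\pi'\theta)=|\pi'\theta|^2-\tfrac{n'}2|\theta|^2+n'\mu\le n'\mu,$$
and similarly $\dv(\pi''\theta)\le-n''\mu$. Integration gives $\mu=0$.

Otherwise $\lambda$ has no zeros. Suppose that $\mu\ne0$. After changing the signs of $S$ and $P$, we may assume $\lambda,\mu>0$. At a maximum or a minimum of $\lambda$ we have $\theta=0$, and $\lambda S+\mu P=\frac12\nabla\di\log\lambda$ is semi-definite. This forces $\lambda=\mu$ at such a point. Indeed, if $\lambda>\mu$, then $\lambda S+\mu P$ is positive on one of the $T_i$ and negative on the other; if $\lambda<\mu$, the same holds for $E'$ and $E''$. So $\lambda$ is constant and $\theta\equiv0$, a contradiction.

2) Let $q=1$. On $U$ write $\xi=\cos\phi\,\nu'+\sin\phi\,\nu''$, with $0<\phi<\frac\pi2$ and unit vectors $\nu'\in E'$, $\nu''\in E''$. Put
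$$\eta:=-\sin\phi\,\nu'+\cos\phi\,\nu'',\qquad u:=\theta(\eta),\qquad F':=E'\cap\xi^\perp,\qquad F'':=E''\cap\xi^\perp.$$
Denoting orthogonal projections by subscripts, \eqref{xi} splits into
$$\di\phi=h\eta+u\xi,\qquad\nabla_X\nu'=\frac{hX_{F'}+\<X,\xi\>\theta_{F'}}{\cos\phi},\qquad\nabla_X\nu''=\frac{hX_{F''}+\<X,\xi\>\theta_{F''}}{\sin\phi}.$$
By \eqref{eigen}, $\Ric(\nu',\nu')=2\mu(n'-1)$ and $\Ric(\nu'',\nu'')=-2\mu(n''-1)$. We apply the Bochner formula
$$\dv\big(\nabla_\nu\nu-(\dv\nu)\nu\big)=\Ric(\nu,\nu)+\tr\big((\nabla\nu)^2\big)-(\dv\nu)^2$$
to $\nu'$ and $\nu''$, divide by $n'-1$ and $n''-1$ respectively, and add. The curvature terms cancel, and the vector field
$$Y:=\frac{\theta_{F'}}{n'-1}+\frac{\theta_{F''}}{n''-1}-\frac h{\cos\phi}\nu'-\frac h{\sin\phi}\nu''$$
satisfies
$$\dv Y=-h^2\Big(\frac{n'-2}{\cos^2\phi}+\frac{n''-2}{\sin^2\phi}\Big),\qquad Y(\phi)=-2h^2\cot2\phi-2hu.$$

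For small $\varepsilon>0$, choose a smooth function $\chi$ supported in $[\varepsilon,\frac\pi2-\varepsilon]$, equal to $1$ on $[2\varepsilon,\frac\pi2-2\varepsilon]$, monotone on the two remaining intervals, and with $|\chi'|\le2/\varepsilon$. Then $\chi(\phi)Y$ has compact support in $U$. Where $\chi'(\phi)\ne0$, it has the sign of $\cot2\phi$. Completing the square in $h$ gives, at these points,
$$\chi'(\phi)\,Y(\phi)\le\tfrac12\chi'(\phi)\tan(2\phi)\,u^2\le c_0,$$
with $c_0$ independent of $\varepsilon$, because $\theta$ is bounded. The divergence theorem now yields
$$\int_U\chi(\phi)\,h^2\Big(\frac{n'-2}{\cos^2\phi}+\frac{n''-2}{\sin^2\phi}\Big)\le c_0\,\mathrm{vol}\big\{0<\min(\phi,\tfrac\pi2-\phi)\le2\varepsilon\big\}.$$
The right side tends to $0$ with $\varepsilon$. Since $n'+n''\ge5$, we conclude that $h=0$ on $U$. For a unit vector $X\in F'$, \eqref{codazzi} then gives
$$0=\<\omega(X,\xi),X\wedge\eta\>=2\mu\<\xi',\eta\>=-\mu\sin2\phi.$$
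Hence $\mu\equiv0$.
\end{proof}

A triple product is reducible, so Theorem \ref{thmB} has the following consequence.

\begin{cor}
A compact Riemannian manifold of dimension $n\ge 3$ whose holonomy algebra is irreducible and different from $\so(n)$ carries no conformal product structure.
\end{cor}

Combined with Jiang's result on space forms \cite[Theorem 1.1]{j}, this covers all compact locally symmetric spaces with irreducible holonomy algebra, including those of compact type.

We now show that none of the excluded holonomy algebras can be allowed.

\begin{example}
Let $w$ be a positive non-constant periodic function. The metric $\di t^2+w(t)^2g_{\mathrm{flat}}$ on the $n$-torus carries a conformal product structure. Its curvature operator is invertible wherever $w'w''\ne0$, so $\h=\so(n)$, and it is not a triple product.
\end{example}

\begin{example}
For $1\le k\le n-2$, the complete manifold $H^k\times S^{n-k}$ has holonomy algebra $\so(k)\oplus\so(n-k)$. It is isometric to $\R^n\setminus\R^{k-1}$ with the metric $r^{-2}g_{\mathrm{flat}}$, where $r$ is the distance to $\R^{k-1}$. The flat connection and any constant orthogonal splitting of $\R^n$ define a conformal product structure with $\theta=\di r/r$. If neither summand lies in $\R^{k-1}$, then neither lies in $\T H^k$ or in $\T S^{n-k}$, so the structure is not of triple product type.

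In particular, the complete K\"ahler surface $H^2\times S^2$ carries a structure of rank $2$ with $\theta\not\equiv0$. So Theorem \ref{thmK} fails for $n=4$.
\end{example}

In \cite[Definition 3.2]{mpR}, a Riemannian manifold is called a triple product if its tangent bundle splits into three distributions with respect to which the metric is locally of the form $e^{2f}g_1+g_2+g_3$. The three distributions are understood to be non-zero, as otherwise every reducible manifold would qualify. The next result disproves \cite[Conjecture 1.2]{mpR}.

\begin{prop}\label{counter}
Let $p\ge q\ge1$ and $n=p+q\ge3$. There is a product metric on $S^1\times S^{n-1}$ with holonomy algebra $\so(n-1)$ which carries a conformal product structure of rank $q$ with $\di\theta\not\equiv0$, and which is neither conformally flat nor a triple product.
\end{prop}

\begin{proof}
Write the points of $S^{n-1}\subset\R^p\times\R^q$ as $(\cos\phi\,x_1,\sin\phi\,x_2)$, with $\phi\in[0,\frac\pi2]$ and unit vectors $x_1,x_2$. Let $a(\phi)$ be a positive non-constant smooth function equal to $1$ near $0$ and $\frac\pi2$, and put $s:=\int_0^\phi a$. Then
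$$g_N:=\di s^2+\cos^2\phi\,g_{S^{p-1}}+\sin^2\phi\,g_{S^{q-1}}$$
is a smooth metric on $N:=S^{n-1}$, which is round near $\phi=0$ and $\phi=\frac\pi2$. So $g:=\di t^2+g_N$ has holonomy algebra $\so(n-1)$.

For $0<\phi<\frac\pi2$, introduce coordinates $y_1,y_2$ by
$$\di y_1=\di t-\tan\phi\,\di s,\qquad\di y_2=\di t+\cot\phi\,\di s.$$
Then
$$g=\cos^2\phi\,(\di y_1^2+g_{S^{p-1}})+\sin^2\phi\,(\di y_2^2+g_{S^{q-1}}).$$
By \cite[Proposition 2.3]{mpK}, this defines a conformal product structure, with
$$T_1=\R(\cos\phi\,\p_t-\sin\phi\,\p_s)\oplus\T S^{p-1},\qquad T_2=\R(\sin\phi\,\p_t+\cos\phi\,\p_s)\oplus\T S^{q-1}.$$
Its Lee form is $\theta=-(\di\log\sin\phi)|_{T_1}-(\di\log\cos\phi)|_{T_2}=\di t/a(\phi)$, which is not closed. Near $\phi=0$ and $\phi=\frac\pi2$, this structure is the pull-back of the flat one on $\R^p\times\R^q$ by $(t,x)\mapsto e^tx$. So it extends smoothly to $\R\times N$. It is invariant under translations in $t$, and descends to $S^1\times N$.

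If $g$ were conformally flat, $g_N$ would have constant curvature, necessarily equal to $1$. Then $\p_s^2\cos\phi=-\cos\phi$, so $\phi=s$ and $a\equiv1$, which is excluded.

If $g$ were a triple product, the third distribution and the sum of the first two would be $\nabla$-parallel. That sum would then be $\T N$. So $N$ would carry complementary orthogonal foliations, one totally umbilical and one totally geodesic. By the theorem of Ponge and Reckziegel, the sphere $N$ would be a product of two manifolds of positive dimension, which is impossible.
\end{proof}

\begin{remark}
For $a\equiv1$ one recovers the conformally flat example discussed in \cite{bfm,mpR}. For $q=1$, the leaves of $T_1$ are among the umbilical hypersurfaces of $\R\times N$ described by Souam and Van der Veken \cite{sv}. We have not classified the conformal product structures on compact manifolds with holonomy algebra $\so(n-1)$, nor those on complete non-compact manifolds of dimension $3$ or $4$.
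\end{remark}

\end{document}
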